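\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{statement}{Statement}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Unitarity and vacuum deformation in QED with critical potential steps of finite duration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article continues the study, begun by Gavrilov, Gitman and Shishmarev in arXiv:1603.06264, of the vacuum deformed by an $x$-electric critical potential step. There the duration $T$ of the field enters through a rule for counting stationary modes. Here the step is actually switched on and off. First we prove that the in- and out-spaces are unitarily equivalent for any piecewise smooth switching in dimensions $d\leq4$, and for smooth switching in all dimensions. For abrupt switching in $d\geq5$ they are inequivalent. Next we show that the exact Schmidt spectrum of the deformed vacuum agrees with the stationary one up to a perturbation whose size does not grow with $T$. It follows that the electron--positron entanglement entropy and all cumulants of the number of pairs differ from their stationary values by a bounded amount per unit transverse volume. As $T\to\infty$ this difference converges to the sum of a switching-on and a switching-off constant. Lastly we apply the results to the field of a plane capacitor.
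\end{abstract}

\section{Introduction}

Since the works of Hund and Nikishov \cite{Hund,Nik} it has been known that an electrostatic step higher than $2m$ creates pairs at a rate determined by its transmission coefficient in the Klein zone. Gavrilov and Gitman \cite{GG16} formulated QED with such $x$-electric steps. In that framework Gavrilov, Gitman and Shishmarev \cite{GGS16} reduced the unitary equivalence of the in- and out-spaces to the finiteness of $\sum_nN_n^{\rm cr}$, where $N_n^{\rm cr}$ is the mean number of pairs in the stationary mode $n=(p_0,\mathbf p_\perp,\sigma)$. For the entanglement entropy of electrons and positrons they obtained a sum over the Klein zone $\Omega_K$,
\begin{equation}
S=\sum_{n\in\Omega_K}h(N_n^{\rm cr}),\qquad h(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu). \label{old}
\end{equation}
Other initial states were treated in Ref.~\cite{GGS19}.

The energy $p_0$ is a continuous variable. For a permanently acting step the Bogoliubov coefficient is therefore a multiplication operator, and is not Hilbert--Schmidt, cf.\ Ref.~\cite{BR}. The above sums acquire a meaning through the rule $\sum_{p_0}\to(T/2\pi)\int dp_0$, together with the assumption that the switching of the field can be ignored at large $T$. This assumption is made explicitly in Ref.~\cite{GG16} and is supported by physical arguments in Ref.~\cite{GG20}. The closest real-time results known to us concern mean values in $1+1$ dimensions. Bucciantini, Sotiriadis and Macr\`{\i} \cite{BSM} derived the leading growth of the particle number after a rectangular step is switched on. Akhmedov et al.\ \cite{ADLS,AAL} found the limiting current for general steps switched on abruptly, and also treated a field of finite duration. In mesoscopic transport, leading large-time formulas similar to Eq.~(\ref{old}) are known for the counting statistics and the entropy of a biased contact \cite{KL,Hassler,BD}, and Szeg\H{o}'s theorem was used for this purpose in Ref.~\cite{Hassler}.

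In the present work we treat the time-dependent problem exactly in the external field, neglecting the radiative interaction. We start with unitarity, which turns out to depend on the dimension and on the switching. We then compare the Schmidt spectrum of the deformed vacuum with the numbers $N_n^{\rm cr}$. From this comparison we derive our main result, Statement~\ref{st3}: a two-term asymptotic formula whose first term is Eq.~(\ref{old}), with a remainder bounded uniformly in $T$. No weak-field, small-gradient or solvability assumption is needed. The capacitor serves as an illustration. The comparison of Toeplitz operators with circulants, and the control of the errors by Hankel operators, are borrowed from the theory of Szeg\H{o} limit theorems \cite{GS,Widom}. Other borrowed tools are cited where they are used. The notation mostly follows Ref.~\cite{GGS16}, with $\hbar=c=k_B=1$.

\section{Unitarity in QED with steps of finite duration}

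Consider a Dirac field of mass $m>0$ in $d\geq2$ space-time dimensions, and let the potential energy of an electron be $\theta(t)U(x)$. We assume that $U'=eE(x)$ is nonnegative, has bounded variation, and vanishes for $|x|>L/2$. The asymptotic values of $U$ are $U_{\rm R}=-U_{\rm L}=\mathbb U/2$, with $\mathbb U>2m$.

The function $\theta$ takes values in $[0,1]$, equals $1$ on $(0,T)$, and vanishes outside $[-\tau,T+\tau]$. On the two switching intervals it has fixed piecewise $C^1$ profiles, with finitely many jumps. The switching is called \emph{abrupt} if $\tau=0$ and \emph{smooth} if $\theta\in C^\infty(\mathbb R)$. The transverse coordinates have a period $\ell\geq1$, and $V_\perp=\ell^{d-2}$.

For each $\mathbf p_\perp$ the one-particle Hamiltonian splits into $J_{(d)}=2^{[d/2]-1}$ copies of
\begin{equation}
H(t)=H_0+\theta(t)U(x),\qquad H_0=\sigma_3p+\mu\sigma_1,\qquad \mu=\sqrt{m^2+\mathbf p_\perp^2},
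\end{equation}
where $p=-i\partial_x$. We call each copy a sector, and write $H=H_0+U$ and $X_t=e^{iHt}Xe^{-iHt}$.

The potential vanishes before and after the pulse, so in- and out-particles are ordinary free particles. Let $P$ be the negative-energy projector of $H_0$, let $W(t)$ be the propagator from $-\tau$ to $t$, and let $W=W(T+\tau)$. Our basic object is
\begin{equation}
Q=W^\dagger PW-P=\int dt\,\theta(t)\,W(t)^\dagger GW(t),\qquad G=i[U,P]. \label{Q}
\end{equation}
Denote the trace and Hilbert--Schmidt norms by $\|\cdot\|_1$ and $\|\cdot\|_2$. The mean number of pairs created in a sector is $N_\mu=\frac12\|Q\|_2^2$. By the standard criterion \cite{SS,Berezin}, the in- and out-spaces are unitarily equivalent if and only if $\sum_{\mathbf p_\perp}N_\mu<\infty$.

\begin{statement}\label{st1}
Let $T>0$. The in- and out-spaces are unitarily equivalent if
\begin{equation}
d\leq4\quad\text{or}\quad\text{the switching is smooth}. \label{adm}
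\end{equation}
For abrupt switching
\begin{equation}
\lim_{\mu\to\infty}\mu^3N_\mu=\frac{3}{128}\int[eE(x)]^2dx, \label{tail}
\end{equation}
so that in this case they are inequivalent for every $d\geq5$.
\end{statement}

Below, constants $C$ may depend on $m$, $d$, $U$ and the switching profiles. Unless stated otherwise, they do not depend on $T\geq1$, $\ell$ or $\mathbf p_\perp$.

\paragraph{Sectors of bounded mass.}
Let $\mu\leq\mu_0$, where $\mu_0$ is arbitrary but fixed, and let $s_1\geq s_2\geq\dots$ denote singular values. We call an operator $X$ \emph{negligible}, and write $X\approx0$, if
\begin{equation}
s_n(X)\leq Cn^{-4/3},
\end{equation}
where $C$ may also depend on $\mu_0$. This property is preserved by sums, adjoints and products with uniformly bounded operators.

We use two elementary facts. The first is causality: solutions of the Dirac equation propagate with speed at most $1$. The second is the Sobolev embedding estimate
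\begin{equation}
s_n\big(1_{|x|\leq R}\langle p\rangle^{-s}\big)\leq C_s(R/n)^s,\qquad \langle p\rangle=\sqrt{1+p^2},\quad s>0,\quad R\geq1. \label{sob}
\end{equation}
It follows for $R=1$ from a smooth cutoff and a Fourier series, and for other $R$ by scaling.

Let $W_\xi$ be forward or backward propagators of $H(t)$ or of $H$ over time intervals of length $t_\xi$. Let $\|B_\xi\|\leq1$, and let $\mathfrak m$ be a fixed measure with $\int(1+t_\xi)^r|d\mathfrak m|<\infty$ for all $r$. We claim that
\begin{equation}
Y=\int W_\xi\,G\,B_\xi\,d\mathfrak m(\xi)\approx0. \label{Y}
\end{equation}
This is shown by combining a localization estimate with a regularity estimate.

In the coordinate representation $G(x,x')=i[U(x)-U(x')]P(x-x')$. For $z\neq0$ the kernel $P(z)$ is a combination of $\mu K_0(\mu|z|)$ and $\mu K_1(\mu|z|)$, so $\|P(z)\|\leq C|z|^{-1}e^{-m|z|/2}$. Hence $\|G(x,x')\|\leq Ce^{-m|x-x'|/2}$. Moreover, $G(x,x')=0$ if both points lie on the same side of the field region. Thus $\|1_{|x|>R}G\|\leq Ce^{-mR/2}$. By causality $\|1_{|x|>R}Y\|=O(R^{-\infty})$, that is, it decays faster than any power of $R$.

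In the momentum representation, with $k=p-p'$,
\[
G(p,p')=\frac{\widehat{U'}(k)}{2\pi}\,\frac{P(p')-P(p)}{k},\qquad |\widehat{U'}(k)|\leq C\langle k\rangle^{-1}.
\]
The difference quotient is bounded by $C\langle p\rangle^{-2}$ for $|p|\geq2|k|$, and by $C\langle k\rangle^{-1}$ everywhere. Therefore
\[
\|\langle p\rangle^{9/10}G\|_2^2\leq C\int dk\,\langle k\rangle^{-2}\big(1+\langle k\rangle^{4/5}\big)<\infty .
\]
Since $i[H(t),p]=-\theta U'$ is bounded, $W_\xi$ has norm at most $C(1+t_\xi)$ in the Sobolev space of order $1$, and by interpolation in that of order $9/10$. Hence $\|\langle p\rangle^{9/10}Y\|_2\leq C$, and Eq.~(\ref{sob}) gives
\[
s_{2n}(Y)\leq C(R/n)^{9/10}n^{-1/2}+O(R^{-\infty}).
\]
The choice $R=n^{1/20}$ proves Eq.~(\ref{Y}).

In particular $G$ is trace class. Its diagonal blocks with respect to $P$ vanish, so $\tr G=0$. By Eq.~(\ref{Q}), in every sector $Q$ is trace class and $\tr Q=0$.

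\paragraph{Heavy sectors.}
For $\mu\geq\mathbb U$ one has, uniformly in $T$,
\begin{equation}
\|Q\|_1\leq C\mu^{-1},\qquad \|Q\|\leq C\mu^{-2},\qquad\text{and}\quad \|Q\|=O(\mu^{-\infty})\ \text{for smooth switching}. \label{heavy}
\end{equation}
To derive these bounds, let $\Pi_\xi$, $0\leq\xi\leq1$, be the negative spectral projector of $H_0+\xi U$. Put $\mathcal R_\xi=(H_0+\xi U-iy)^{-1}$, so that $\Pi_\xi=\frac12-\frac1{2\pi}\,{\rm p.v.}\!\int\mathcal R_\xi\,dy$. Using $[U,\mathcal R_\xi]=-i\mathcal R_\xi\sigma_3U'\mathcal R_\xi$ and $\int\mathcal R_\xi^2\,dy=0$, we find
\begin{equation}
\partial_\xi\Pi_\xi=\frac1{2\pi}\int\mathcal R_\xi U\mathcal R_\xi\,dy=\frac1{2\pi i}\int\mathcal R_\xi^2\,\sigma_3U'\,\mathcal R_\xi\,dy. \label{dPi}
\end{equation}
With $\mu_y=\sqrt{\mu^2+y^2}$ one has $\|\mathcal R_0\|=1/\mu_y$ and $\|\sqrt{U'}\,\mathcal R_0\|_2^2=\mathbb U/\mu_y$. Furthermore,
\begin{equation}
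\mathcal R_\xi=\mathcal R_0(1+\xi U\mathcal R_0)^{-1}=(1+\xi\mathcal R_0U)^{-1}\mathcal R_0,\qquad \|U\mathcal R_0\|\leq\frac{\mathbb U}{2\mu}\leq\frac12. \label{res}
\end{equation}
The last integrand in Eq.~(\ref{dPi}) thus has trace norm $O(\mu_y^{-2})$ and operator norm $O(\mu_y^{-3})$. Because $\Pi_{\theta(t)}$ commutes with $H(t)$, the operator $W(t)^\dagger\Pi_{\theta(t)}W(t)$ changes only when $\theta$ does. In either norm $Q$ is therefore bounded by the total variation of $\theta$ times $\sup_\xi\|\partial_\xi\Pi_\xi\|$. This gives the first two bounds.

For smooth switching we use the superadiabatic iteration \cite{Nenciu}. Let $\Pi^{(j)}(t)$ be the negative projector of $H(t)+B_j(t)$, where $B_0=0$ and $B_{j+1}=-i[\dot\Pi^{(j)},\Pi^{(j)}]$. Then
\[
\frac{d}{dt}\,W(t)^\dagger\Pi^{(j)}W(t)=iW(t)^\dagger[B_{j+1}-B_j,\Pi^{(j)}]W(t).
\]
By the resolvent formula, the $r$th derivative of the negative projector of $H_0+B$ with respect to $B$ is $O(\mu^{-r})$ for $\|B\|\leq\mu/2$. Hence $B_1=O(\mu^{-1})$ at large $\mu$, together with all its time derivatives. If $B_j-B_{j-1}=O(\mu^{-j})$ in this sense, then $\Pi^{(j)}-\Pi^{(j-1)}$ and $B_{j+1}-B_j$ are $O(\mu^{-j-1})$ in the same sense. All $B_j$ vanish outside the switching intervals. Integration over $t$ gives $\|Q\|\leq C_j\mu^{-j-1}$ for every $j$, which completes the proof of Eq.~(\ref{heavy}).

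Now $2N_\mu\leq\|Q\|\,\|Q\|_1$ is $O(\mu^{-3})$ in general and $O(\mu^{-\infty})$ for smooth switching. Under condition (\ref{adm}) it is summable over the $(d-2)$-dimensional lattice of $\mathbf p_\perp$. This proves the first part of Statement~\ref{st1}.

\paragraph{Abrupt switching.}
Put $D=\Pi_1-P$. Then $Q=D-D_T$ and $N_\mu=\|D\|_2^2-\tr(DD_T)$. By Eq.~(\ref{res}), replacing $\mathcal R_\xi$ by $\mathcal R_0$ in the last integral of Eq.~(\ref{dPi}) changes $D$ by $O(\mu^{-5/2})$ in the Hilbert--Schmidt norm. The resulting kernel is $(2\pi\mu^2)^{-1}\widehat{U'}(p-p')M(p/\mu,p'/\mu)$, where
\[
M(u,u')=\frac1{2\pi i}\int(u\sigma_3+\sigma_1-iy)^{-2}\,\sigma_3\,(u'\sigma_3+\sigma_1-iy)^{-1}dy .
\]
This function is continuous and bounded by $\langle u\rangle^{-1}$. Dominated convergence in the variables $u=p/\mu$ and $p-p'$ gives
\[
\big\|\mu^{3/2}D-\mu^{-1/2}M(p/\mu)U'(x)\big\|_2\to0,\qquad M(u)=M(u,u).
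\]
In the eigenbasis of $u\sigma_3+\sigma_1$, a residue calculation shows that $M(u)$ is off-diagonal, with entries of modulus $\frac14\langle u\rangle^{-3}$. Hence
\[
\mu^3\|D\|_2^2\to\int\frac{du}{2\pi}\,\frac{1}{8\langle u\rangle^6}\int U'^2dx=\frac3{128}\int U'^2dx .
\]

It remains to show that $\mu^3\tr(DD_T)\to0$. The Hilbert--Schmidt norm of an operator $A=\mu^{-1/2}M_1(p/\mu)g(x)$ does not depend on $\mu$. By density it suffices to prove $\tr(A^\dagger A_T)\to0$ when $g\in C_c^\infty(\mathbb R)$ and $M_1\in C_c^\infty(\mathbb R\setminus\{0\})$ is off-diagonal.

Let $v=pH_0^{-1}$ be the free velocity. It anticommutes with $M_1(p/\mu)$ and obeys $[g,v]=i(1-v\sigma_3)g'H_0^{-1}$. For $B=\frac12v^{-1}A$ we thus have, in the Hilbert--Schmidt norm,
\[
[v,B]=A+O(\mu^{-1}),\qquad [x,A]=O(\mu^{-1}),\qquad [x,B]=O(\mu^{-1}).
\]
The same identity with $g=U$ gives $\|[H,v]\|=O(\mu^{-1})$. Next, $\sigma_3-v$ anticommutes with $H_0$. So $\sigma_3-v=i[H,X]+O(\mu^{-1})$, where $X=(2iH_0)^{-1}(\sigma_3-v)=O(\mu^{-1})$. Integrating $\dot x_t=(\sigma_3)_t$ at fixed $T$ gives $x_{-T}=x-Tv+O(\mu^{-1})$, with the error in the operator norm. Therefore $[x,B_T]=([x_{-T},B])_T=-TA_T+O(\mu^{-1})$, and
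\[
T\tr(A^\dagger A_T)=-\tr\big([x,A]^\dagger B_T\big)+O(\mu^{-1})=O(\mu^{-1}).
\]
This proves Eq.~(\ref{tail}). Since $\sum_{\mathbf p_\perp}\mu^{-3}$ diverges for $d\geq5$, Statement~\ref{st1} is established.

\section{Deformation of the initial vacuum state}

We recall the canonical form of two projectors whose difference is trace class \cite{ASS}. The orthogonal complement of the kernel of the difference splits into the eigenspaces with eigenvalues $\pm1$ and into invariant planes with eigenvalues $\pm\sqrt{\nu_j}$, $0<\nu_j<1$.

Apply this to $P-WPW^\dagger=WQW^\dagger$. Since $\tr Q=0$, the eigenvalues $\pm1$ have equal multiplicities, and we group them into planes with $\nu_j=1$. Each plane is spanned by a negative-energy vector $e_j^-$ and a positive-energy vector $e_j^+$, and $WPW^\dagger$ projects onto $\sqrt{1-\nu_j}\,e_j^-+\sqrt{\nu_j}\,e_j^+$. Under condition (\ref{adm}), and with a suitable choice of phases, this gives the Bloch--Messiah form \cite{BM}
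\begin{equation}
|0,{\rm in}\rangle=\prod_j\Big[\sqrt{1-\nu_j}+\sqrt{\nu_j}\,a_j^\dagger({\rm out})\,b_j^\dagger({\rm out})\Big]|0,{\rm out}\rangle, \label{state}
\end{equation}
where $j$ runs over the planes of all sectors.

The exact numbers $\nu_j$ depend on $T$ and on the switching. We compare them with the stationary numbers $N_n^{\rm cr}=N^{\rm cr}(\omega)$, $\omega=p_0$, which we set to zero outside the Klein zone $U_{\rm L}+\mu<\omega<U_{\rm R}-\mu$.

\begin{statement}\label{st2}
Let $\mu\leq\mu_0$, $T\geq1$, $0\leq\varphi<2\pi$, and $\omega_k=(2\pi k+\varphi)/T$, $k\in\mathbb Z$. There exist an isometric copy $\mathsf Q$ of $Q$ and a self-adjoint operator $\mathsf C_\varphi$ of finite rank, whose nonzero eigenvalues are the nonzero numbers $\pm\sqrt{N^{\rm cr}(\omega_k)}$, such that
\begin{equation}
s_n(\mathsf Q-\mathsf C_\varphi)\leq Cn^{-4/3}. \label{compare}
\end{equation}
The constant does not depend on $T$, $\varphi$ or $\mu$.
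\end{statement}

To see what this means, arrange the $\nu_j$ of one sector in decreasing order, and let $N_1^*\geq N_2^*\geq\dots$ be the numbers $N^{\rm cr}(\omega_k)$. Weyl's inequalities give, for all $j,n\geq1$,
\[
\sqrt{\nu_{j+n}}\leq\sqrt{N_j^*}+Cn^{-4/3},\qquad \sqrt{N^*_{j+n}}\leq\sqrt{\nu_j}+Cn^{-4/3}.
\]
A nonempty Klein zone holds a number of modes proportional to $T$. To any given accuracy, the two lists nevertheless agree up to a shift by a fixed number of places. The derivation of Eq.~(\ref{compare}) occupies the rest of this section.

\paragraph{Reduction to the current through a plane.}
Choose a smooth function $\vartheta(\omega)$ equal to $0$ for $\omega\leq-m$ and to $\pi/2$ for $\omega\geq m$, and put
\[
\phi_{\rm L,R}(\omega)=\cos^2\vartheta(\omega-U_{\rm L,R}),\qquad \eta(\omega)=\sin\vartheta(\omega-U_{\rm L})\cos\vartheta(\omega-U_{\rm R}).
\]
Then $\phi_{\rm L,R}(H_0+U_{\rm L,R})=P$. Since $\mathbb U>2m$, we also have $\eta^2=\phi_{\rm R}-\phi_{\rm L}$. The function $\eta$ equals $1$ in the Klein zone and vanishes outside $[U_{\rm L}-m,U_{\rm R}+m]$. With $\chi=1_{x>0}$, the vacuum projector has the representation
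\begin{equation}
P=\phi_{\rm L}(H)+\eta(H)\chi\,\eta(H)+K,\qquad K\approx0. \label{PK}
\end{equation}

To prove it, let $g'(\omega)=\int\gamma(t)e^{i\omega t}dt$ belong to $C_c^\infty$. For self-adjoint $A$ and $B$ with bounded difference, Duhamel's formula gives
\begin{equation}
g(A)-g(B)=\int dt\,\gamma(t)\frac{e^{iAt}-e^{iBt}}{it}=\int dt\,\gamma(t)\int_0^1d\xi\,e^{iA\xi t}(A-B)e^{iB(1-\xi)t}. \label{duh}
\end{equation}
By causality, $(e^{iHt}-e^{i(H_0+U_{\rm R})t})1_{x>R}$ and $(1-\chi)e^{iHt}1_{x>R}$ vanish for $|t|<R-L/2$. Hence $[\phi_{\rm R}(H)-P]1_{x>R}$ and $(1-\chi)\eta(H)1_{x>R}$ are $O(R^{-\infty})$ in norm. In the same way, so are $[\phi_{\rm L}(H)-P]1_{x<-R}$ and $\chi\eta(H)1_{x<-R}$. Together these estimates give $\|K1_{|x|>R}\|=O(R^{-\infty})$.

Take $\kappa\in C_c^\infty$ equal to $1$ on $[-\mathbb U,\mathbb U]$. Since $U$ and $U'$ are bounded, $\langle p\rangle^2\kappa(H)$ is bounded. Equation (\ref{sob}) then gives $s_n(K\kappa(H))\leq C(R/n)^2+O(R^{-\infty})$. Taking $R=n^{1/3}$, we get $K\kappa(H)\approx0$.

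The remaining part is $K[1-\kappa(H)]=[P-\phi_{\rm L}(H)][1-\kappa(H)]$. Introduce $\tilde H=PHP+(1-P)H(1-P)$. Because $H-\tilde H=-iG(2P-1)$, Eqs.~(\ref{duh}) and (\ref{Y}) allow us to replace $H$ by $\tilde H$ in both factors, with a negligible error. After the replacement the product vanishes. Indeed, on the range of $P$ one has $\tilde H\leq\mathbb U/2$, so $1-\kappa$ selects energies below $-\mathbb U$, where $\phi_{\rm L}=1$. On the range of $1-P$ it selects energies above $\mathbb U$, where $\phi_{\rm L}=0$. This proves Eq.~(\ref{PK}).

Now write $W=W_{\rm off}e^{-iHT}W_{\rm on}$, and define
\[
K^{\rm on}=K+W_{\rm on}PW_{\rm on}^\dagger-P,\qquad K^{\rm off}=K+W_{\rm off}^\dagger PW_{\rm off}-P .
\]
These operators do not depend on $T$. They are negligible, by Eqs.~(\ref{Q}) and (\ref{Y}) applied to each switching interval. The term $\phi_{\rm L}(H)$ commutes with $e^{-iHT}$ and cancels, leaving the exact identity
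\begin{equation}
W_{\rm on}QW_{\rm on}^\dagger=\eta(H)\big(e^{iHT}\chi e^{-iHT}-\chi\big)\eta(H)+e^{iHT}K^{\rm off}e^{-iHT}-K^{\rm on}. \label{exact}
\end{equation}
The expression in parentheses is the current through $x=0$, integrated over $0<t<T$.

\paragraph{Stationary solutions.}
The equation $Hu=\omega u$ reads $u'=i\sigma_3(\omega-U-\mu\sigma_1)u$. The current $u^\dagger\sigma_3u$ is constant in $x$, and the momentum flux obeys
\begin{equation}
\Theta=u^\dagger(\omega-U-\mu\sigma_1)u,\qquad \Theta'=-U'\,u^\dagger u. \label{flux}
\end{equation}
For $\varepsilon=\omega-U_{\rm L,R}$, let $k_{\rm L,R}={\rm sgn}(\varepsilon)\sqrt{\varepsilon^2-\mu^2}$ if $|\varepsilon|>\mu$, and $k_{\rm L,R}=i\sqrt{\mu^2-\varepsilon^2}$ otherwise. Put $\varrho_{\rm L,R}=(\varepsilon-k_{\rm L,R})/\mu$. Define two solutions by
\[
u_{\rm R}=e^{ik_{\rm R}(x-L/2)}\binom{1}{\varrho_{\rm R}}\ \ (x\geq L/2),\qquad u_{\rm L}=e^{-ik_{\rm L}(x+L/2)}\binom{\varrho_{\rm L}}{1}\ \ (x\leq-L/2).
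\]
Their currents are $j_{\rm R}$ and $-j_{\rm L}$, where $j=1-|\varrho|^2$. One has $j=2|k\varrho|/\mu$ for $|\varepsilon|>\mu$, and $j=0$ otherwise.

The Wronskian $w=\det(u_{\rm R},u_{\rm L})$ has no real zeros, even at the thresholds $U_{\rm L,R}\pm\mu$. If it vanished, the two solutions would be proportional, and the opposite signs of their currents would force $j_{\rm L}=j_{\rm R}=0$. Outside the field $\Theta$ would equal $\pm k$ times the current, that is, zero. Equation (\ref{flux}) would then give $\int U'u^\dagger u\,dx=0$, which is impossible. By continuity, $|w|$ is bounded away from zero for $|\omega|\leq\mathbb U$ and $m\leq\mu\leq\mu_0$.

The columns of
\[
\Psi(x,\omega)=w^{-1}\big(\sqrt{j_{\rm L}}\,u_{\rm R},\ \sqrt{j_{\rm R}}\,u_{\rm L}\big)
\]
are the scattering states with unit flux incident from the left and from the right. In the Klein zone their transmission probability is the number $N_n^{\rm cr}=|g({}_-|^+)|^{-2}$ of Ref.~\cite{GG16},
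\begin{equation}
N^{\rm cr}(\omega)=j_{\rm L}j_{\rm R}/|w|^2. \label{Ncr}
\end{equation}

We use the standard eigenfunction expansion \cite{RB,Weidmann}. Since $w\neq0$, the spectrum of $H$ is purely absolutely continuous. The map $(\mathcal F\psi)(\omega)=(2\pi)^{-1/2}\int\Psi^\dagger\psi\,dx$ turns $H$ into multiplication by $\omega$. It is unitary onto those functions in $L^2(\mathbb R,\mathbb C^2)$ whose first and second components vanish where $j_{\rm L}$ and $j_{\rm R}$ do, respectively.

Define an isometry into functions of time by $(Z\psi)(t)=(2\pi)^{-1/2}\int e^{-i\omega t}\mathcal F\psi\,d\omega$. It turns $e^{iHT}$ into the shift $(\Lambda_T\Phi)(t)=\Phi(t-T)$. For a matrix function $\mathsf b(\omega)$, let $\Op(\mathsf b)$ be the convolution with $\check{\mathsf b}(t)=(2\pi)^{-1}\int\mathsf b\,e^{-i\omega t}d\omega$. Put
\[
\mathsf a(\omega)=\eta(\omega)\Psi(0,\omega),\qquad \mathsf q=\mathsf a^\dagger\sigma_3\mathsf a,\qquad I_T=1_{0<t<T}.
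\]
The value of $e^{-iHt}\eta(H)\psi$ at $x=0$ is $(\Op(\mathsf a)Z\psi)(t)$, and $\Op(\mathsf a)ZZ^\dagger=\Op(\mathsf a)$. By the continuity equation, Eq.~(\ref{exact}) becomes
\begin{equation}
\mathsf Q:=ZW_{\rm on}QW_{\rm on}^\dagger Z^\dagger=\Op(\mathsf a^\dagger\sigma_3)\,I_T\Op(\mathsf a)+\Lambda_TZK^{\rm off}Z^\dagger\Lambda_T^{-1}-ZK^{\rm on}Z^\dagger. \label{time}
\end{equation}
From the definition of $\Psi$ we find $\tr\mathsf q=0$ and $\det\mathsf q=-\eta^4j_{\rm L}j_{\rm R}/|w|^2$. On the support of $\eta$ the product $j_{\rm L}j_{\rm R}$ is nonzero only in the Klein zone. So for every $\omega$ the eigenvalues of $\mathsf q(\omega)$ are $\pm\sqrt{N^{\rm cr}(\omega)}$.

\paragraph{Threshold estimates.}
Let $\delta(\omega)$ be the distance from $\omega$ to the set of thresholds. Call a continuous, compactly supported matrix function $\mathsf b$ a \emph{symbol} if $\|\mathsf b^{(r)}\|\leq C_r\delta^{1/4-r}$ for all $r\geq1$. Products of symbols are symbols. The functions $\mathsf a$ and $\mathsf q$ are symbols, uniformly in $\mu\leq\mu_0$. Indeed, the transfer matrices from $\pm L/2$ to $0$ are entire in $\omega$ and $\mu$, and $|w|$ and $|\varrho|$ are bounded below. The only singularities are those of $k$ and $\sqrt j$, with exponents $1/2$ and $1/4$.

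For any symbol,
\begin{equation}
\check{\mathsf b}(t)=\sum_{\omega_*}e^{-i\omega_*t}g_{\omega_*}(t),\qquad \|g_{\omega_*}^{(r)}(t)\|\leq C_r(1+|t|)^{-5/4-r},\quad r\geq0, \label{decay}
\end{equation}
where $\omega_*$ runs over the distinct thresholds. The constants stay bounded when two thresholds merge.

To see this, let $\delta_*$ be the distance from $\omega_*$ to the nearest other threshold. Take $\zeta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. Then $[\mathsf b-\mathsf b(\omega_*)]\,\zeta((\omega-\omega_*)/\delta_*)$ is a symbol with the single singular point $\omega_*$. The rest of $\mathsf b$ is constant for $|\omega-\omega_*|<\delta_*/4$. Elsewhere, deleting $\omega_*$ from the set of thresholds increases $\delta$ by at most a factor of $5$, so the rest is a symbol for the reduced set.

Repeating this step, we may assume that there is one singular point, and shift it to $0$. The derivative of order $r+1$ of $\omega^r\mathsf b$ is then a function of size $O(|\omega|^{-3/4})$, and its own derivative is $O(|\omega|^{-7/4})$. Split its Fourier integral at $|\omega|=1/|t|$ and integrate by parts in the outer region. The result is $O(|t|^{-1/4})$, which gives Eq.~(\ref{decay}).

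Next, let $g$ satisfy the bounds of Eq.~(\ref{decay}) on $[0,2T')$, where $T'\leq\infty$. Then the Hankel operator with the kernel $g(t+t')$ in $L^2(0,T')$ is negligible, uniformly in $T'$. Indeed, put $\epsilon=n^{-1/2}$ and $1+t_i=(1+\epsilon)^i$, $0\leq i\leq n$. For $t_i\leq t<t_{i+1}$ replace the kernel by its second-degree Taylor polynomial in $t$ at $t_i$, and for $t\geq t_n$ replace it by zero. The new operator has rank at most $6n$. For $t<t_n$ the error is at most $C\epsilon^3(1+t+t')^{-5/4}$. The Hilbert--Schmidt norm of the total error is therefore at most $C\epsilon^3+C(1+\epsilon)^{-n/4}\leq Cn^{-3/2}$.

A factor $e^{-i\omega_*(t+t')}$ does not change the singular values. Hence, for any symbol,
\begin{equation}
[I_T,\Op(\mathsf b)]=\mathcal D_{\mathsf b}-\Lambda_T\mathcal D_{\mathsf b}\Lambda_T^{-1},\qquad \mathcal D_{\mathsf b}=[1_{t>0},\Op(\mathsf b)]\approx0. \label{comm}
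\end{equation}

\paragraph{Comparison with discrete modes.}
Equations (\ref{time}) and (\ref{comm}) give $\mathsf Q\approx I_T\Op(\mathsf q)I_T$. Define $\mathsf C_\varphi$ by the kernel
\[
\mathsf C_\varphi(t,t')=\sum_{l\in\mathbb Z}e^{il\varphi}\,\check{\mathsf q}(t-t'+lT),\qquad 0<t,t'<T,
\]
and by zero elsewhere. On the functions $e^{-i\omega_kt}$ it acts as the matrix $\mathsf q(\omega_k)$, so it has the required eigenvalues.

The term $l=0$ is the kernel of $I_T\Op(\mathsf q)I_T$. The terms $l\geq1$ depend only on $s=t+(T-t')\in[0,2T]$. Each threshold contributes to their sum $e^{-i\omega_*s}$ times a function whose $r$th derivative is bounded by
\[
C_r\sum_{l\geq0}(1+s+lT)^{-5/4-r}\leq C_r'(1+s)^{-5/4-r},
\]
where we used $1+s\leq3T$. After the reflection $t'\to T-t'$ these are negligible Hankel operators. The terms $l\leq-1$ give the adjoint operator. Thus $\mathsf Q\approx\mathsf C_\varphi$, and Statement~\ref{st2} is proved.

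\section{Reductions to electron and positron subsystems}

Tracing the state (\ref{state}) over the positrons or over the electrons, we obtain the reduced density operators and their entropy,
\begin{equation}
\hat\rho_\pm=\bigotimes_j\begin{pmatrix}1-\nu_j&0\\0&\nu_j\end{pmatrix},\qquad S(\hat\rho_\pm)=\sum_jh(\nu_j).
\end{equation}
The number of pairs $\hat N$ is a sum of independent Bernoulli variables, so that $\ln\langle z^{\hat N}\rangle=\sum_j\ln[1+(z-1)\nu_j]$.

We treat all such sums together. Let $f$ be continuous on $[0,1]$ and continuously differentiable on $(0,1)$, with
\begin{equation}
f(0)=0,\qquad |f'(\nu)|\leq C\,[\nu(1-\nu)]^{-1/5}. \label{class}
\end{equation}
This class covers the von Neumann entropy, the R\'enyi entropies of finite order $\alpha\geq4/5$, the generating function at any $z>0$, and all cumulants of $\hat N$.

\begin{statement}\label{st3}
Assume conditions (\ref{adm}) and (\ref{class}). Then for all $T\geq1$ and $\ell\geq1$
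\begin{equation}
\sum_jf(\nu_j)=\frac{J_{(d)}T}{2\pi}\sum_{\mathbf p_\perp}\int dp_0\,f(N_n^{\rm cr})+V_\perp\Delta_T[f],\qquad |\Delta_T[f]|\leq C_f, \label{main}
\end{equation}
where $C_f$ does not depend on $T$ or $\ell$. Moreover, at fixed $\ell$ the remainder converges,
\begin{equation}
\lim_{T\to\infty}\Delta_T[f]=\Delta^{\rm on}[f]+\Delta^{\rm off}[f]. \label{limit}
\end{equation}
The first constant does not depend on the switching-off profile, and the second does not depend on the switching-on profile.
\end{statement}

\paragraph{Bound on the remainder.}
Put $F(s)=f(s^2)$ for $|s|\leq1$, and $F(s)=f(1)$ for $|s|>1$. Then $F$ is Lipschitz near zero and $F'\in L^{9/2}$. The contribution of one sector to $\sum_jf(\nu_j)$ is $\frac12\tr F(\mathsf Q)$.

For self-adjoint $A$ of finite rank and self-adjoint negligible $X$ one has
\begin{equation}
|\tr F(A+X)-\tr F(A)|\leq\|F'\|_{L^{9/2}}\sum_ns_n(X)^{7/9}. \label{shift}
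\end{equation}
This is a spectral shift estimate of a known type \cite{HS}, and its derivation is short. Add the rank-one terms of the spectral decomposition of $X$ one at a time. At the $n$th step the old and new eigenvalues interlace. They therefore bound non-overlapping intervals of total length $s_n(X)$. By H\"older's inequality the trace of $F$ changes by at most $\|F'\|_{L^{9/2}}s_n(X)^{7/9}$. The partial sums converge to $X$ in the trace norm, so the eigenvalues converge in $\ell^1$ by Lidskii's inequality. Since $F$ is continuous, and Lipschitz near zero, the traces converge too.

Apply Eq.~(\ref{shift}) with $A=\mathsf C_\varphi$ and $X=\mathsf Q-\mathsf C_\varphi$. By Statement~\ref{st2} the sum on the right is bounded, because $\frac43\cdot\frac79>1$. Now average over $\varphi$. This turns the sum over discrete energies exactly into an integral,
\[
\int_0^{2\pi}\frac{d\varphi}{2\pi}\sum_kf\big(N^{\rm cr}(\omega_k)\big)=\frac T{2\pi}\int f(N^{\rm cr})\,d\omega .
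\]
Consequently, in each sector with $\mu\leq\mu_0$,
\begin{equation}
\Big|\tfrac12\tr F(\mathsf Q)-\frac T{2\pi}\int f(N^{\rm cr})\,d\omega\Big|\leq C\|F'\|_{L^{9/2}}. \label{sector}
\end{equation}

Take $\mu_0=\mathbb U$. There are at most $CV_\perp$ sectors with $\mu\leq\mu_0$. The other sectors have no Klein zone. For them $|f(\nu)|\leq C\nu^{4/5}$ and Eq.~(\ref{heavy}) give
\begin{equation}
|\tr F(Q)|\leq C\|Q\|^{3/5}\|Q\|_1\leq C\mu^{-11/5}, \label{heavyf}
\end{equation}
and $O(\mu^{-\infty})$ for smooth switching. Under condition (\ref{adm}) these bounds sum to at most $CV_\perp$. This proves Eq.~(\ref{main}).

\paragraph{Convergence of the remainder.}
Fix a sector, with any value of $\mu$. Consider families of operators of the form
\begin{equation}
\Op(\mathsf b)I_T+A+\Lambda_TB\Lambda_T^{-1}+o(1). \label{family}
\end{equation}
Here $\mathsf b$ is a symbol, $A$ and $B$ are trace class and independent of $T$, and $o(1)$ tends to zero in the trace norm. By Eqs.~(\ref{time}) and (\ref{comm}), $\mathsf Q$ has this form with $\mathsf b=\mathsf q$. The switching-on profile enters only its $A$, and the switching-off profile only its $B$.

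Such families are closed under multiplication. To check this, move $I_T$ past convolutions by Eq.~(\ref{comm}). As $T\to\infty$ we have $I_T\to1_{t>0}$ and $\Lambda_T^{-1}I_T\Lambda_T\to1_{t<0}$ strongly. After multiplication by a trace class operator these limits hold in the trace norm. Finally, $\Lambda_T\to0$ weakly, so the mixed products $A\Lambda_TB$ and $B\Lambda_T^{-1}A$ tend to zero in the trace norm. In a product the symbols are multiplied, the new $A$ does not involve the old $B$'s, and the new $B$ does not involve the old $A$'s.

Thus $\mathsf Q^{2r}$ has the form (\ref{family}) with $\mathsf b=\mathsf q^{2r}$ and certain $A_{2r}$, $B_{2r}$. Since $\tr[\Op(\mathsf q^{2r})I_T]=\|\Op(\mathsf q^r)I_T\|_2^2$, we obtain
\[
\tr\mathsf Q^{2r}=\frac T\pi\int(N^{\rm cr})^r\,d\omega+\tr A_{2r}+\tr B_{2r}+o(1).
\]
This is the assertion (\ref{limit}) for one sector and polynomial $f$.

Odd polynomials are dense in $L^{9/2}(0,1)$, and the bound (\ref{sector}) is uniform in $T$. So the remainder in the sector converges for every $f$ of the class (\ref{class}). Its limit $c(\beta,\beta')$, as a function of the two profiles, inherits from the polynomial case the identity
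\[
c(\beta,\beta')=c(\beta,\beta_0')+c(\beta_0,\beta')-c(\beta_0,\beta_0'),
\]
where $\beta_0,\beta_0'$ are fixed smooth reference profiles. This is the required splitting. By Eq.~(\ref{heavyf}), or its version for smooth switching, dominated convergence allows the summation over sectors. Statement~\ref{st3} is proved.

\medskip
The order of the remainder in Eq.~(\ref{main}) cannot be lowered for general profiles. Indeed, assigning a fixed part of the plateau to a switching interval leaves the field unchanged, but shifts the first term by a constant.

The integral $\int f(N_n^{\rm cr})\,dp_0$ is continuous in $\mathbf p_\perp$ and has compact support. Equation (\ref{main}) therefore implies
\begin{equation}
\lim_{T,\ell\to\infty}\frac{S(\hat\rho_\pm)}{TV_\perp}=\frac{J_{(d)}}{(2\pi)^{d-1}}\int_{\Omega_K}dp_0\,d\mathbf p_\perp\,h(N_n^{\rm cr}), \label{rate}
\end{equation}
however $T$ and $\ell$ tend to infinity. This is formula (\ref{old}) of Ref.~\cite{GGS16}, now obtained from the time evolution of the free vacuum.

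\section{Deformation of the vacuum in a capacitor charged for a finite time}

As an illustration we take the $L$-constant field, for which $U'=eE$ between the plates $x=\pm L/2$ and $\mathbb U=eEL>2m$. This field has bounded variation, so all three statements apply for every such $L$.

If the voltage is switched abruptly, Eq.~(\ref{tail}) gives
\begin{equation}
N_\mu\sim\frac{3(eE)^2L}{128\,\mu^3},\qquad \mu\to\infty .
\end{equation}
These pairs lie outside the Klein zone and are absent from the stationary theory. For $d\leq4$ their contribution to the number of pairs and to the entropy stays bounded as $T$ grows. For $d\geq5$ their number is infinite, although $T$ and the volume $V=LV_\perp$ are finite. The conclusion of Ref.~\cite{GGS16} that a finite volume and a finite duration ensure unitarity thus requires a condition on the switching when $d\geq5$.

We next pass to a wide capacitor. Put $\lambda=\mu^2/eE$. According to Ref.~\cite{Lfield}, $N_n^{\rm cr}\to e^{-\pi\lambda}$ as $L\to\infty$ at fixed $\lambda$ and fixed $2p_0/\mathbb U\in(-1,1)$. To take this limit under the integral (\ref{rate}) we need a bound that does not depend on $L$. Throughout the Klein zone,
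\begin{equation}
N_n^{\rm cr}\leq\frac{9\lambda}{\sinh(\lambda/\sqrt2)}. \label{dom}
\end{equation}

The bound is derived as follows. Let $u$ be the scattering state with unit flux incident from the left. Put $\varepsilon=p_0-U(x)$, $n_0=u^\dagger u$ and $n_1=u^\dagger\sigma_1u$. The Dirac equation gives
\[
n_0''=4\mu(\mu n_0-\varepsilon n_1),\qquad \Theta=\varepsilon n_0-\mu n_1,\qquad |n_1|\leq n_0,\qquad n_0\geq N_n^{\rm cr}.
\]
Where $k^2=\varepsilon^2-\mu^2>0$, one has $|\mu n_0-\varepsilon n_1|\leq|\Theta|$. By Eq.~(\ref{flux}),
\[
|(\Theta/k)'|=\frac{\mu U'\,|\mu n_0-\varepsilon n_1|}{|k|^3}\leq\frac{\mu U'}{k^2}\,|\Theta/k| .
\]
On the left and right plates $|\Theta/k|$ equals $2-N_n^{\rm cr}$ and $N_n^{\rm cr}$, respectively. Since $\int_{2\mu}^\infty\mu\,d\varepsilon/k^2=\ln\sqrt3$, it follows that $|\Theta/k|\leq2\sqrt3$ wherever $|\varepsilon|\geq2\mu$. Hence $|\Theta|\leq6\mu$ at both ends of the interval $\{|x|\leq L/2,\ |\varepsilon|\leq2\mu\}$. Equation (\ref{flux}) then gives $eE\int n_0\,dx\leq12\mu$ over that interval.

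On the other hand, $n_0''\geq2\mu^2n_0$ for $|\varepsilon|\leq\mu/2$. If $x_0$ is the zero of $\varepsilon$, we therefore have
\[
n_0(x_0+y)+n_0(x_0-y)\geq2N_n^{\rm cr}\cosh(\sqrt2\,\mu y),\qquad 0\leq y\leq\mu/(2eE).
\]
Integrating over $y$ and comparing with the upper bound, we find $\sqrt2\,N_n^{\rm cr}\sinh(\lambda/\sqrt2)\leq12\lambda$. This implies Eq.~(\ref{dom}).

Under condition (\ref{adm}), dominated convergence in Eq.~(\ref{rate}) now yields
\begin{equation}
\lim_{L\to\infty}\ \lim_{T,\ell\to\infty}\frac{S(\hat\rho_\pm)}{TV}=\frac{J_{(d)}\,eE}{(2\pi)^{d-1}}\int d\mathbf p_\perp\,h(e^{-\pi\lambda})=\frac{J_{(d)}(eE)^{d/2}}{(2\pi)^{d-1}}\,A(d,E_c/E).
\end{equation}
Here $E_c=m^2/e$, and the last equality defines the factor $A$, which was evaluated as a series in Ref.~\cite{GGS16}. The large work approximation of that paper is thus an exact limit of the time-dependent problem, independent of the switching profiles. At finite $L$ the entropy is given by Eqs.~(\ref{main}), (\ref{limit}) and (\ref{Ncr}).

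We close with the limits of these results. They concern Dirac particles in a prescribed field. The constants in Eq.~(\ref{limit}) have been shown to exist, but have not been evaluated in closed form. The vacuum-to-vacuum probability corresponds to $f=\ln(1-\nu)$, which lies outside the class (\ref{class}). A single $\nu_j$ close to $1$ can change its logarithm by an arbitrary amount, so Eq.~(\ref{compare}) does not determine it.

\end{document}
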